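\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\um}{u_{\max}}
\newcommand{\up}{u^+_{\min}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Hamilton-Jacobi equations with sign-changing discount:\\ large time behavior at the critical value}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation
\[\partial_tu+H(x,Du)+\lambda(x)u=c\]
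on a closed manifold, where $H$ is continuous, convex and coercive, and $\lambda$ changes sign. For $c$ above the critical value $c_0$, Ni and Wang proved that the maximal stationary solution attracts all initial data lying strictly above the minimal forward weak KAM solution. We treat the endpoint $c=c_0$. The theorem extends to the whole range $c\geq c_0$ for generic data, in every dimension and without strict convexity. On the circle we give a necessary and sufficient condition for it. It does not extend to all data: for an analytic Tonelli Hamiltonian on $\T^3$, an open set of such initial data gives solutions with no limit.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

For a Tonelli Hamiltonian on a closed manifold, every solution of the critical evolutionary Hamilton-Jacobi (HJ) equation converges as $t\to+\infty$. This is Fathi's theorem \cite{Fa}, and it has a counterpart for contact Hamiltonians which are non-decreasing in the unknown \cite{SWY}. Jin, Yan and Zhao \cite{JYZ} introduced a model without monotonicity, in which the discount factor changes sign, and showed that its stationary solutions bifurcate at a critical value. Ni and Wang \cite{NW} described the large time behavior above that value. The present paper is about the large time behavior at the bifurcation point itself.

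The model consists of the stationary equation
\begin{equation}\tag{E}\label{E}
H(x,Du)+\lambda(x)u=c,\quad x\in M,
\end{equation}
and the Cauchy problem
\begin{equation}\tag{CP}\label{CP}
\left\{\begin{aligned}
&\partial_tu+H(x,Du)+\lambda(x)u=c,\quad (x,t)\in M\times(0,+\infty),\\
&u(\cdot,0)=\varphi\in C(M).
\end{aligned}\right.
\end{equation}
Here $M$ is a smooth Riemannian manifold, compact, connected and without boundary. Solutions are meant in the viscosity sense, and $T^-_t\varphi$ denotes the solution of \eqref{CP} at time $t$. Our standing assumptions are those of \cite{NW}:
\begin{itemize}
\item[\textbf{(C):}] $H:T^*M\to\R$ and $\lambda:M\to\R$ are continuous;
\item[\textbf{(CON):}] $p\mapsto H(x,p)$ is convex for each $x$;
\item[\textbf{(CER):}] $H(x,p)\to+\infty$ as $|p|\to+\infty$, uniformly in $x$;
\item[\textbf{($\pm$):}] $\min_M\lambda<0<\max_M\lambda$.
\end{itemize}
We call $H$ Tonelli if it is $C^2$ and superlinear, with $\partial^2_pH$ positive definite. The critical value is
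\[c_0:=\inf_{\psi\in C^\infty(M)}\max_{x\in M}\big\{H(x,D\psi)+\lambda(x)\psi\big\}.\]
By \cite{JYZ,NW}, \eqref{E} is solvable exactly when $c\geq c_0$. It then has a maximal solution $\um$ and a minimal forward weak KAM solution $\up\leq\um$.

For strictly convex and superlinear $H$, Theorems 2 and 3 of \cite{NW} say the following. If $c\geq c_0$, then $T^-_t\varphi\to\um$ when $\varphi\geq\um$, and $T^-_t\varphi\to-\infty$ when $\varphi<\up$ somewhere. If $c>c_0$, then $T_t^-\varphi\to\um$ for every $\varphi>\up$. Stability criteria for general contact equations were later found in \cite{RWY,NY}. For smooth Tonelli data, Jin, Yan and Zhao \cite{JYZ2} recently proved that $\um$ is asymptotically stable if and only if $c>c_0$. In that range they showed that its basin is exactly $\{\varphi>\up\}$, and they found the sharp exponential rate.

These results do not say whether the following property holds.
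\begin{itemize}
\item[\textbf{(A):}] For $c=c_0$ and every continuous $\varphi>\up$, $T^-_t\varphi$ converges uniformly to $\um$ as $t\to+\infty$.
\end{itemize}
The known proofs for $c>c_0$ use a strict subsolution or the asymptotic stability of $\um$, and neither is available at $c_0$.

We work with the class
\[\cP:=\big\{\varphi\in C(M):\ \varphi\geq(1-\alpha)\up+\alpha\um\ \text{ for some }\alpha\in(0,1)\big\},\]
which contains every continuous $\varphi>\up$. As a preliminary step, we record that the results of \cite{NW} hold under the standing assumptions alone.

\begin{proposition}\label{basic}
Let $c\geq c_0$ and $\varphi\in C(M)$. The following limits as $t\to+\infty$ are uniform on $M$.
\begin{itemize}
\item[(1)] If $\varphi\geq\um$, then $T^-_t\varphi\to\um$.
\item[(2)] If $\min_M(\varphi-\up)<0$, then $T^-_t\varphi\to-\infty$.
\item[(3)] If $c>c_0$ and $\varphi\in\cP$, then $T^-_t\varphi\to\um$.
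\end{itemize}
\end{proposition}

Much of this is known. It is observed in \cite{NYZ} that (3) needs no strict convexity when $\up<\varphi\leq\um$, and the half-relaxed limit behind (1) appears in \cite{NY}. A proof is included in Appendix \ref{appA}.

Our main result is that the endpoint $c=c_0$ can be added for generic data. Let $J:=(-\max\lambda,-\min\lambda)$ be the interval of constants $a$ such that $\lambda+a$ changes sign. When $(H,\lambda)$ is replaced by $(H+V,\lambda+a)$, with a potential $V=V(x)$, the objects $c_0$, $\um$, $\up$, $\cP$ and $T^-_t$ refer to the new equation.

\begin{theorem}\label{generic}
Let $k\in\{0,1\}$. If $H$ is Tonelli and $\lambda\in C^2(M)$, one may also take $k=2$. There is a dense $G_\delta$ set $\mathcal R\subset J\times C^k(M)$ such that, for $(a,V)\in\mathcal R$, the equation with data $(H+V,\lambda+a)$ has the following properties for every $c\geq c_0$.
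\begin{itemize}
\item[(1)] If $\varphi>\up$, or more generally if $\varphi\in\cP$, then $T^-_t\varphi\to\um$ uniformly.
\item[(2)] If $\min_M(\varphi-\up)<0$, then $T^-_t\varphi\to-\infty$ uniformly.
\end{itemize}
\end{theorem}

The proof shows that any other critical solution in $\cP$ forces the critical maximal solution to jump under an arbitrarily small change of $(a,V)$. By semicontinuity, jumps occur only on a meager set.

To decide (A) for a given equation, we use the measures dual to the formula for $c_0$. Call a Borel probability measure $\mu$ on $M$ \emph{critical} if
\[\int_M\big[H(x,D\psi)+\lambda(x)\psi\big]\,d\mu\geq c_0\qquad\text{for all }\psi\in C^\infty(M).\]
Such measures always exist (Lemma \ref{dual}). Consider the condition
\begin{itemize}
\item[\textbf{(M):}] For $c=c_0$, one has $\up=\um$ on the support of every critical measure.
\end{itemize}

\begin{theorem}\label{circle}
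\begin{itemize}
\item[(1)] On every $M$, (A) implies (M).
\item[(2)] On $M=\Sone$, (A) and (M) are equivalent.
\item[(3)] On $M=\Sone$, (A) holds whenever $H$ is $C^1$ and strictly convex in $p$, and $\lambda$ is $C^1$ with only simple zeros.
\end{itemize}
\end{theorem}

In particular, under (A) the solution $\um$ touches $\up$ and lies on the boundary of its own basin. This agrees with the lack of asymptotic stability proved in \cite{JYZ2}.

\begin{example}
The equation $|u'|^2+\sin x\cdot u=c$ on $\Sone$ has $c_0=0$, and it has uncountably many solutions for $c=0$; see \cite[Theorem 3.5]{JYZ}. By Theorem \ref{circle}(3), all initial data $\varphi>\up$ are nevertheless attracted by the maximal one.
\end{example}

In two situations the potential need not be perturbed, and the exceptional set is at most countable.

\begin{theorem}\label{countable}
Consider the data $(H,\lambda+a)$ with $a\in J$.
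\begin{itemize}
\item[(1)] (M) holds for all but countably many $a$. Hence so does (A) when $M=\Sone$.
\item[(2)] On every $M$, there are at most countably many $a$ for which the zero function is a subsolution at the critical value and (A) fails. In particular, if $H(x,p)\geq H(x,0)=0$ for all $(x,p)$, then (A) holds for all but countably many $a$.
\end{itemize}
\end{theorem}

One might hope that (M) implies (A) in every dimension. In view of Fathi's theorem, one might at least expect $T^-_t\varphi$ to have some limit when $H$ is Tonelli and $\varphi>\up$. Both statements are false.

\begin{theorem}\label{counter}
Each of the following occurs for a real analytic Tonelli Hamiltonian $H$ and a real analytic function $\lambda$ satisfying $(\pm)$.
\begin{itemize}
\item[(1)] $M=\T^2$, (M) holds and (A) fails.
\item[(2)] $M=\T^3$, and for $c=c_0$ there is a nonempty open set $\mathcal O\subset\{\varphi\in C(M):\varphi>\up\}$ such that $T^-_t\varphi$ has no limit in $C(M)$ for any $\varphi\in\mathcal O$.
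\item[(3)] $M=\T^3$, and (A) fails for $(H,\lambda+a)$ for every $a\in[-1,1]$.
\end{itemize}
\end{theorem}

\begin{remark}
Neither parameter in Theorem \ref{generic} can be frozen. Theorem \ref{counter}(3) shows that varying $a$ alone is not enough, and Example \ref{onlyV} shows that varying $V$ alone is not enough. We do not know whether Theorem \ref{generic} holds for $k\geq3$ when $\dim M\geq2$. We also make no claim about initial data $\varphi\geq\up$ outside $\cP$.
\end{remark}

Section \ref{pre} lists the facts that we quote, and Section \ref{est} contains the basic estimates. Theorem \ref{generic} is proved in Section \ref{secgen}, Theorems \ref{circle} and \ref{countable} in Section \ref{secmeas}, and Theorem \ref{counter} in Section \ref{secex}. Two auxiliary proofs are placed in the appendix.

\section{Preliminaries}\label{pre}

For a Lipschitz function $w$ we write
\[F[w]:=H(x,Dw)+\lambda(x)w.\]
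This function is defined almost everywhere, and it depends convexly on $w$. We also put
\[\lambda_0:=\|\lambda\|_\infty,\qquad f:=\um-\up\geq0.\]
By (CON) and (CER), there are $\kappa>0$ and $C_0>0$ such that
\begin{equation}\label{growth}
H(x,p)\geq\kappa|p|-C_0.
\end{equation}
The next facts are standard for convex coercive Hamiltonians; see \cite{BCD} and, for (3), \cite[Lemma 2.2]{DFIZ}.

\begin{proposition}\label{std}
\begin{itemize}
\item[(1)] Bounded upper semicontinuous subsolutions of \eqref{E} are Lipschitz.
\item[(2)] A Lipschitz function $w$ is a subsolution of \eqref{E} if and only if $F[w]\leq c$ a.e. A locally Lipschitz function $z(x,t)$ is a subsolution of the equation in \eqref{CP} if and only if $\partial_tz+F[z]\leq c$ a.e.
\item[(3)] Let $w$ be Lipschitz and $h\in C(M)$, with $F[w]\leq h$ a.e. Then there are $\psi_n\in C^\infty(M)$ such that $\psi_n\to w$ uniformly and $F[\psi_n]\leq h+1/n$ on $M$.
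\end{itemize}
\end{proposition}

The \emph{reflected equation} is the one with data $(H(x,-p),-\lambda)$. Its subsolutions are the negatives of those of \eqref{E}. If $\bar T^-_t$ is its solution semigroup, the forward semigroup of \eqref{E} is $T^+_t\varphi:=-\bar T^-_t(-\varphi)$. The forward weak KAM solutions of \eqref{E} are the negatives of the solutions of the reflected equation. In particular, the maximal solution of the reflected equation is $-\up$.

\begin{proposition}[\cite{IWWY,NWY} and {\cite[Section 2]{NW}}]\label{sg}
\begin{itemize}
\item[(1)] $T^\pm_t$ are order preserving semigroups on $C(M)$, and $\|T^-_t\varphi-T^-_t\psi\|_\infty\leq e^{\lambda_0t}\|\varphi-\psi\|_\infty$. If $\varphi$ is Lipschitz, then $T^-_t\varphi(x)$ is locally Lipschitz on $M\times[0,+\infty)$.
\item[(2)] If $z$ is a locally Lipschitz subsolution of the equation in \eqref{CP} and $z(\cdot,0)\leq\varphi$, then $z(\cdot,t)\leq T^-_t\varphi$ for all $t\geq0$. The analogous statement holds for supersolutions.
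\item[(3)] $T^+_tT^-_t\varphi\leq\varphi$ for all $\varphi\in C(M)$ and $t\geq0$.
\end{itemize}
\end{proposition}

\begin{proposition}[{\cite[Proposition 3.5 and Appendix A.3]{NW}}]\label{sub}
Equation \eqref{E} has a subsolution if and only if $c\geq c_0$. If $w$ is a subsolution, then $T^-_tw$ increases uniformly to a solution, and $T^+_tw$ decreases uniformly to a forward weak KAM solution.
\end{proposition}

It follows that \emph{$\um$ is the largest subsolution of \eqref{E} and $\up$ is the smallest one}.

Curves will be used only for Tonelli Hamiltonians. Let $L$ be the Lagrangian of such an $H$, and let $\gamma:[0,t]\to M$ be Lipschitz. For Lipschitz $\varphi$, the implicit Lax-Oleinik formula of \cite{NWY} shows that $r(s):=T^-_s\varphi(\gamma(s))$ satisfies $\dot r\leq L(\gamma,\dot\gamma)+c-\lambda(\gamma)r$ a.e. Hence
\begin{equation}\label{dpp}
T^-_t\varphi(\gamma(t))\leq e^{-\int_0^t\lambda(\gamma)}\varphi(\gamma(0))+\int_0^te^{-\int_s^t\lambda(\gamma)}\big[L(\gamma(s),\dot\gamma(s))+c\big]\,ds.
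\end{equation}
By density this holds for all $\varphi\in C(M)$. If $\varphi$ is a solution of \eqref{E}, then each point is the endpoint of a calibrated curve, along which $\dot r=L+c-\lambda r$ a.e.; see \cite[Proposition 2.7]{NW}.

\section{Some estimates on solutions and subsolutions}\label{est}

For $(a,V)\in J\times C(M)$, let $c_0(a,V)$ be the critical value of $(H+V,\lambda+a)$, and let $U(a,V)$ be the maximal solution at that value. Put
\[\Phi(a,V):=\int_MU(a,V)\,dx,\qquad \Psi(r):=\operatorname{sign}(r)\log(1+|r|).\]

\begin{lemma}\label{usc}
Let $(a_n,V_n)\to(a,V)$ in $J\times C(M)$, and let $w_n$ be a subsolution for the data $(H+V_n,\lambda+a_n)$ at a level $c_n$, with $(c_n)$ bounded. Then $(w_n)$ is bounded in $W^{1,\infty}$. Moreover, $c_0$ is continuous and $\Phi$ is upper semicontinuous on $J\times C(M)$.
\end{lemma}

\begin{proof}
By \eqref{growth}, there is a constant $C$ such that $\kappa|Dw_n|+(\lambda+a_n)w_n\leq C$ a.e. Thus the functions $\Psi(w_n)$ are equi-Lipschitz. Also $(\lambda+a_n)w_n\leq C$ everywhere. So $(w_n)$ is bounded above at a point where $\lambda+a>0$, and bounded below at a point where $\lambda+a<0$. It follows that $(w_n)$ is uniformly bounded, and then so is $(Dw_n)$.

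Since $\lambda+a_n$ has a zero,
\[\min(H+V_n)\leq c_0(a_n,V_n)\leq\max_M\big(H(\cdot,0)+V_n\big).\]
Hence the first part applies to $U(a_n,V_n)$. Inserting $U(a_n,V_n)$ in the equation for $(a,V)$, and conversely, we get
\[|c_0(a_n,V_n)-c_0(a,V)|\leq\|V_n-V\|_\infty+C'|a_n-a|.\]
Therefore every uniform limit point of $U(a_n,V_n)$ is a subsolution for $(a,V)$ at the level $c_0(a,V)$, and lies below $U(a,V)$. This gives the upper semicontinuity of $\Phi$.
\end{proof}

In the rest of this section $c\geq c_0$ is fixed.

\begin{lemma}\label{upper}
For every $\varphi\in C(M)$, $\ \limsup_{t\to+\infty}\max_M(T^-_t\varphi-\um)\leq0$.
\end{lemma}

\begin{proof}
We may assume $\varphi\geq\um$. Choose $x_1$ with $\lambda(x_1)>0$, and set $W(x):=Ae^{Bd(x,x_1)}$ with $B:=(\lambda_0+1)/\kappa$. At $x\neq x_1$, every subgradient $p$ of $W$ has $|p|\geq BW(x)$, so that $H(x,p)+\lambda W\geq A-C_0$. At $x_1$ we have $H+\lambda W\geq\lambda(x_1)A-C_0$. For large $A$, the function $W$ is therefore a supersolution above $\varphi$, and $\um\leq T^-_t\varphi\leq W$.

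By the stability of subsolutions, the half-relaxed limit
\[\bar u(x):=\limsup_{y\to x,\ t\to+\infty}T^-_t\varphi(y)\]
is a bounded upper semicontinuous subsolution of \eqref{E}. It is Lipschitz by Proposition \ref{std}(1), so $\bar u\leq\um$. The lemma follows from the compactness of $M$.
\end{proof}

\begin{corollary}\label{reduce}
If $\um$ is the only solution of \eqref{E} in $\cP$, then $T^-_t\varphi\to\um$ uniformly for all $\varphi\in\cP$.
\end{corollary}

\begin{proof}
Let $\varphi\geq w:=\up+\alpha f$ with $\alpha\in(0,1)$. By convexity, $w$ is a subsolution. Thus $T^-_tw$ increases uniformly to a solution in $\cP$, which must be $\um$. Since $T^-_t\varphi\geq T^-_tw$, Lemma \ref{upper} concludes the proof.
\end{proof}

The next lemma replaces the strict subsolution. It says that a solution in $\cP$ becomes maximal as soon as the discount is increased around it. Convex combinations of subsolutions were already used in \cite[Section 5.3]{NW}, and classes like $\cP$ are familiar from the theory of concave monotone maps \cite{KN}. Here the weight in the combination follows a logistic equation in time.

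\begin{lemma}\label{key}
Let $u\in\cP$ be a solution of \eqref{E}, and let $a>0$. If $w$ is Lipschitz and
\begin{equation}\label{tilt}
F[w]+a(w-u)\leq c\quad\text{a.e.},
\end{equation}
then $w\leq u$.
\end{lemma}

\begin{proof}
The function $\max\{w,u\}$ also satisfies \eqref{tilt}, so we may assume $w\geq u$. Then $F[w]\leq c$, and hence $w\leq\um$. Choose $\alpha\in(0,1)$ with $u\geq\up+\alpha f$. Let $\theta$ solve
\[\dot\theta=a\theta(1-\theta),\qquad\theta(0)=\alpha,\]
and set $z(x,t):=(1-\theta(t))\up(x)+\theta(t)w(x)$. Then $z(\cdot,0)\leq\up+\alpha f\leq u$. By convexity and \eqref{tilt}, almost everywhere
\[\partial_tz+F[z]\leq a\theta(1-\theta)(w-\up)+c-a\theta(w-u)=c+a\theta(u-z).\]
The right side is at most $c$ where $z\geq u$. So $\max\{z,u\}$ is a subsolution of the equation in \eqref{CP}, with initial value $u$. Proposition \ref{sg}(2) gives $z(\cdot,t)\leq T^-_tu=u$. Since $\theta(t)\to1$, we obtain $w\leq u$.
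\end{proof}

\section{Large time behavior for generic data}\label{secgen}

Throughout this section, $k$ is as in Theorem \ref{generic}.

\subsection{An intermediate function}

\begin{lemma}\label{insert}
Let $u$ be a solution of \eqref{E}. There are $v\in C(M)$ and $v_j\in C^\infty(M)$ such that
\[\up\leq v\leq u,\qquad \|v_j-v\|_\infty\to0,\qquad\sup_j\|v_j\|_{C^k}<+\infty.\]
\end{lemma}

\begin{proof}
For $k\leq1$, take the Lipschitz function $v=u$ and mollify it. Let $k=2$. By Lemma \ref{semiconcave}, applied to \eqref{E} and to the reflected equation, $u$ and $-\up$ are locally semiconcave with a linear modulus. Ilmanen's lemma \cite[Theorem 3.1]{FZ} states that a locally $C^{1,1}$ function can be inserted between a locally semiconvex function and a locally semiconcave function above it, both moduli being linear. Applying it in charts and using a partition of unity, we get $v\in C^{1,1}(M)$ with $\up\leq v\leq u$. The mollifications of $v$ are bounded in $C^2$.
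\end{proof}

\subsection{Proof of Theorem \ref{generic}}

Let $\mathcal R$ be the set of continuity points of $\Phi$ on the Baire space $J\times C^k(M)$. Since $\Phi$ is real valued and upper semicontinuous, $\mathcal R$ is a dense $G_\delta$ set.

Fix a point of $\mathcal R$. The corresponding data satisfy the same hypotheses as $(H,\lambda)$, so after renaming them we may assume that this point is $(0,0)$. Proposition \ref{basic} gives (2), and it gives (1) for $c>c_0$. Let $c=c_0$, and let $u\in\cP$ be a solution of \eqref{E}. By Corollary \ref{reduce}, it is enough to prove that $u=\um$.

Take $v$ and $v_j$ from Lemma \ref{insert}, and let $a\in J$ be positive. The stationary operator for the data $(H-av,\lambda+a)$ is $w\mapsto F[w]+a(w-v)$. Since $\up\leq v$,
\[F[\up]+a(\up-v)\leq c_0\quad\text{a.e.}\]
Hence $c_0(a,-av)\leq c_0$. Since $v\leq u$, the function $w:=U(a,-av)$ satisfies
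\[F[w]+a(w-u)\leq F[w]+a(w-v)\leq c_0(a,-av)\leq c_0\quad\text{a.e.}\]
Lemma \ref{key} gives $w\leq u$, and so $\Phi(a,-av)\leq\int_Mu\,dx$.

The function $\Phi$ is upper semicontinuous for uniform convergence of the potential. For each such $a$ we can therefore choose $j(a)$ with
\[\Phi(a,-av_{j(a)})\leq\int_Mu\,dx+a.\]
The $v_j$ are bounded in $C^k$, so $(a,-av_{j(a)})\to(0,0)$ in $J\times C^k(M)$ as $a\to0^+$. The continuity of $\Phi$ at $(0,0)$ yields $\int_M\um\,dx\leq\int_Mu\,dx$. As $u\leq\um$, we conclude that $u=\um$.\qed

\section{Critical measures and the equation on the circle}\label{secmeas}

In Sections \ref{s51}--\ref{s53} we take $c=c_0$. Note that (M) means $\int f\,d\mu=0$ for every critical measure $\mu$.

\subsection{Necessity of (M)}\label{s51}

The separation argument below is the usual dual construction of Mather measures; compare \cite{IMT}.

\begin{lemma}\label{dual}
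\begin{itemize}
\item[(1)] Let $K\subset M$ be compact and nonempty. If no critical measure is supported in $K$, then there is $\psi\in C^\infty(M)$ with $F[\psi]<c_0$ on $K$. In particular, critical measures exist.
\item[(2)] Let $\mu$ be critical, $w$ Lipschitz and $h\in C(M)$. If $F[w]\leq h$ a.e., then $\int h\,d\mu\geq c_0$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The set
\[\mathcal C:=\{h\in C(K):\ h\geq F[\psi]-c_0\text{ on }K\text{ for some }\psi\in C^\infty(M)\}\]
is convex. If there is no $\psi$ as in the statement, $\mathcal C$ does not meet the open cone of negative functions. The Hahn-Banach theorem then gives a probability measure on $K$ which is nonnegative on $\mathcal C$, that is, a critical measure. For $K=M$ there is no such $\psi$, by the definition of $c_0$.

(2) Integrate the inequality in Proposition \ref{std}(3) against $\mu$ and let $n\to\infty$.
\end{proof}

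\begin{proof}[Proof of Theorem \ref{circle}(1)]
Let $\mu$ be critical and $\varphi:=\up+\eps$, with $\eps>0$. By Jensen's inequality, the Lipschitz function $w:=t^{-1}\int_0^tT^-_s\varphi\,ds$ satisfies
\[F[w]\leq c_0+t^{-1}(\varphi-T^-_t\varphi)\quad\text{a.e.}\]
Lemma \ref{dual}(2) gives $\int T^-_t\varphi\,d\mu\leq\int\varphi\,d\mu$. Under (A), letting $t\to+\infty$ gives $\int f\,d\mu\leq\eps$. Since $\eps$ is arbitrary, (M) holds.
\end{proof}

\subsection{Proof of Theorem \ref{circle}(2)}\label{s52}

Let $M=\Sone$, assume (M), and let $\varphi\geq\up+\eps$ with $\eps>0$. The subsolutions below $\varphi$ are equi-Lipschitz, so their supremum $w$ is a subsolution. Put $u:=\lim_{t\to+\infty}T^-_tw$. This is a solution which lies above every subsolution below $\varphi$. In particular,
\begin{equation}\label{ualpha}
u\geq\up+\alpha f\quad\text{for some }\alpha\in(0,1).
\end{equation}
Since $T^-_t\varphi\geq T^-_tw$, by Lemma \ref{upper} it suffices to show $u=\um$. This is clear where $f=0$.

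By (M) and the existence of critical measures, $f$ has a zero. Let $I$ be a component of $\{f>0\}$. We identify it with a bounded open interval of $\R$, at both ends of which $f$ vanishes. We will sweep the region between $\up$ and $\um$ over $I$ by a family of subsolutions.

\medskip
\noindent\textbf{Step 1. A function which diverges at both ends.} Let $e:=1$ on $\{\lambda\geq0\}$ and $e:=-1$ on $\{\lambda<0\}$. Fix $m\in I$. The function $\log f$ is locally Lipschitz on $I$ and tends to $-\infty$ at both ends. So on each component of $I\setminus\{m\}$, the integral of $|f'|/f$ is infinite over at least one of the sets $\{ef'>0\}$ and $\{ef'<0\}$. On each component, put $\omega:=e$ on one such set and $\omega:=0$ off it. Then
\[|\omega|\leq1,\qquad\lambda\omega\geq0,\]
and $\omega f'$ has constant sign on each component. Hence
\[\ell(x):=\int_m^x\omega\,\frac{f'}{f}\]
is locally Lipschitz on $I$, and $|\ell|\to+\infty$ at both ends.

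\medskip
\noindent\textbf{Step 2. The subsolutions.} Let $S(r):=e^r/(1+e^r)$. For $\beta\in\{\frac12,1\}$ and $s\in\R$, define
\[z_{\beta,s}:=\up+S(\beta\ell+s)f\ \text{ on }I,\qquad z_{\beta,s}:=\up\ \text{ on }\Sone\setminus I.\]
Write $S$ for $S(\beta\ell+s)$. Almost everywhere on $I$,
\[(Sf)'=\sigma f',\qquad\sigma:=S+\beta\omega S(1-S)\in[0,1].\]
Since $Sf$ vanishes at the ends of $I$, the function $z_{\beta,s}$ is Lipschitz on $\Sone$. Its derivative on $I$ is $(1-\sigma)(\up)'+\sigma\um'$. By convexity, a.e. on $I$,
\[F[z_{\beta,s}]\leq(1-\sigma)F[\up]+\sigma F[\um]+\lambda(S-\sigma)f\leq c_0-\beta\lambda\omega S(1-S)f\leq c_0.\]
Thus each $z_{\beta,s}$ is a subsolution on $\Sone$.

\medskip
\noindent\textbf{Step 3. Behavior of $u$ at the ends.} On $I$ write $u=\up+S(Y)f$, where $Y:I\to(-\infty,+\infty]$ is continuous and $S(+\infty):=1$. The function $\ell$ is bounded on the compact set $I\cap\{f\geq\eps\}$. So for $s_0$ sufficiently negative we have $z_{1,s_0}\leq\up+\eps\leq\varphi$, and therefore $z_{1,s_0}\leq u$. Together with \eqref{ualpha}, this gives
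\[Y\geq\max\{S^{-1}(\alpha),\ \ell+s_0\}.\]
Consequently $Y-\ell/2\geq|\ell|/2-C$ for a constant $C$, and $Y-\ell/2\to+\infty$ at both ends of $I$.

\medskip
\noindent\textbf{Step 4. Sliding.} Suppose that $u\neq\um$ somewhere in $I$. Then $Y-\ell/2$ attains a finite minimum $s_*$ at some $x_*\in I$. Choose a compact interval $K\subset I$ containing $x_*$, with $Y-\ell/2>s_*+1$ on $\partial K$. The functions $z_s:=z_{1/2,s}$ satisfy
\begin{equation}\label{three}
z_{s_*-1}<u\ \text{ on }K,\qquad z_{s_*+1}(x_*)>u(x_*),\qquad z_{s_*+1}<u\ \text{ on }\partial K.
\end{equation}
By (M), no critical measure is supported in $K$. Lemma \ref{dual}(1) gives a smooth $\psi$ and $\delta>0$ with $F[\psi]\leq c_0-\delta$ on $K$. For small $\eta>0$, the inequalities \eqref{three} remain true for $z^\eta_s:=(1-\eta)z_s+\eta\psi$. This family is continuous and increasing in $s$. Hence there is $s\in(s_*-1,s_*+1)$ such that
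\[\min_K(u-z^\eta_s)=0,\qquad u-z^\eta_s>0\ \text{ on }\partial K.\]

Apply Proposition \ref{std}(3) to $z^\eta_s$ with $h=(1-\eta)c_0+\eta F[\psi]$. We obtain smooth $\psi_n\to z^\eta_s$ with $F[\psi_n]\leq c_0-\eta\delta+1/n$ on $K$. For large $n$, the minimum of $u-\psi_n$ over $K$ is attained at an interior point $x_n$, and it tends to $0$. As $u$ is a supersolution,
\[c_0\leq H(x_n,\psi_n'(x_n))+\lambda(x_n)u(x_n)\leq c_0-\eta\delta+\frac1n+\lambda_0|u(x_n)-\psi_n(x_n)|.\]
This is impossible for large $n$. Thus $u=\um$ on $I$, and (A) holds.\qed

\subsection{Proof of Theorem \ref{circle}(3)}\label{s53}

We verify (M). Let $\mu$ be a critical measure. Take smooth $\psi_n\to\um$ and $\tilde\psi_n\to\up$ as in Proposition \ref{std}(3), with $h=c_0$. Their derivatives are bounded, by (CER). The three functions
\[F[\psi_n],\qquad F[\tilde\psi_n],\qquad F\big[\tfrac12(\psi_n+\tilde\psi_n)\big]\]
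are at most $c_0+1/n$, and their $\mu$-integrals are at least $c_0$. Along a subsequence, all three tend to $c_0$ at $\mu$-almost every $x$. At such a point,
\[\tfrac12H(x,\psi_n')+\tfrac12H(x,\tilde\psi_n')-H\big(x,\tfrac12(\psi_n'+\tilde\psi_n')\big)\to0.\]
Strict convexity gives $\psi_n'(x)-\tilde\psi_n'(x)\to0$, and so
\[\lambda(x)f(x)=\lim_n\big(F[\psi_n]-F[\tilde\psi_n]\big)(x)=0.\]
By continuity, $\lambda f=0$ on $\supp\mu$.

Suppose $x_0\in\supp\mu$ and $f(x_0)>0$. Then $\lambda(x_0)=0$. The zeros of $\lambda$ are isolated, so $x_0$ is isolated in $\supp\mu$ and has mass $m_0>0$. Let $H_*(x):=\min_pH(x,p)$. We modify $\psi_n$ near $x_0$, away from the rest of $\supp\mu$, so that its derivative at $x_0$ minimizes $H(x_0,\cdot)$. The definition of a critical measure gives
\[c_0\leq m_0H_*(x_0)+(1-m_0)(c_0+1/n).\]
Hence $H_*(x_0)\geq c_0$.

Every subsolution $w$ satisfies $H_*+\lambda w\leq c_0$ on $\Sone$, so $H_*+\lambda w$ is maximal at $x_0$. The function $H_*$ is differentiable, because $H$ is $C^1$ and the minimizer in $p$ is unique. The function $\lambda w$ is differentiable at $x_0$, because $\lambda(x_0)=0$. Therefore
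\[H_*'(x_0)+\lambda'(x_0)w(x_0)=0.\]
Since $\lambda'(x_0)\neq0$, all subsolutions agree at $x_0$. This contradicts $f(x_0)>0$.\qed

\subsection{Proof of Theorem \ref{countable}}

\noindent\textbf{Part (1).} Write $c(a):=c_0(a,0)$. Let $\overline u_a$ and $\underline u_a$ be the largest and the smallest subsolution for $(H,\lambda+a)$ at the level $c(a)$. Let $B$ be the set of $a\in J$ for which (M) fails. For $a\in B$, choose a critical measure $\mu_a$ with
\begin{equation}\label{gap}
\int(\overline u_a-\underline u_a)\,d\mu_a>0.
\end{equation}
Let $a<a'$ belong to $B$. We insert $\overline u_{a'}$ in the equation for $a$, and $\underline u_a$ in the equation for $a'$. Lemma \ref{dual}(2) gives
\[c(a)\leq c(a')-(a'-a)\int\overline u_{a'}\,d\mu_a,\qquad c(a')\leq c(a)+(a'-a)\int\underline u_a\,d\mu_{a'}.\]
Adding these, we find
\begin{equation}\label{cross}
\int\overline u_{a'}\,d\mu_a\leq\int\underline u_a\,d\mu_{a'}.
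\end{equation}
With the weak topology on measures, the points $(a,\overline u_a,\underline u_a,\mu_a)$, $a\in B$, lie in a separable metrizable space. If $B$ were uncountable, one of them, with index $a$, would be the limit of others, with indices $a_n\neq a$. We may assume that all $a_n$ lie on the same side of $a$. In either case, passing to the limit in \eqref{cross} gives $\int\overline u_a\,d\mu_a\leq\int\underline u_a\,d\mu_a$. This contradicts \eqref{gap}. The statement on $\Sone$ now follows from Theorem \ref{circle}(2).

\medskip
\noindent\textbf{Part (2).} Fix the level $c:=\max_MH(\cdot,0)$. Then $c(a)\leq c$ for all $a\in J$, with equality exactly when $0$ is a subsolution at the critical value. Let $\overline w_a\geq0\geq\underline w_a$ be the largest and the smallest subsolution of $F[w]+aw=c$.

A nonnegative subsolution remains one when $a$ decreases, and a nonpositive subsolution remains one when $a$ increases. So $\overline w_a$ and $\underline w_a$ are non-increasing in $a$. Their integrals over $M$ are therefore continuous in $a$ outside a countable set. Let $a$ lie outside this set. By monotonicity and the Lipschitz bound of Lemma \ref{usc},
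\[\overline w_{a+\delta}\to\overline w_a,\qquad\underline w_{a-\delta}\to\underline w_a\qquad\text{uniformly as }\delta\to0^+.\]

Let $\varphi>\underline w_a$, and take $\delta>0$ so small that $a\pm\delta\in J$ and $\varphi>\underline w_{a-\delta}$. Define
\[z:=(1-\theta)\underline w_{a-\delta}+\theta\,\overline w_{a+\delta},\qquad\dot\theta=\delta\theta(1-\theta),\]
with $\theta(0)\in(0,1)$ so small that $z(\cdot,0)\leq\varphi$. By convexity, almost everywhere
\begin{align*}
\partial_tz+F[z]+az&\leq c+\delta\theta(1-\theta)(\overline w_{a+\delta}-\underline w_{a-\delta})+\delta(1-\theta)\underline w_{a-\delta}-\delta\theta\,\overline w_{a+\delta}\\
&=c-\delta\theta^2\,\overline w_{a+\delta}+\delta(1-\theta)^2\underline w_{a-\delta}\leq c.
\end{align*}
Thus the semigroup of $(H,\lambda+a)$ at the level $c$ satisfies $T^-_t\varphi\geq z(\cdot,t)$, and $z(\cdot,t)\to\overline w_{a+\delta}$ uniformly. Letting $\delta\to0^+$ and using Lemma \ref{upper}, we obtain $T^-_t\varphi\to\overline w_a$ uniformly. When $c(a)=c$, this is (A).

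Finally, if $H(x,p)\geq H(x,0)=0$, then $c(a)\geq\min H=0=c$ for every $a\in J$.\qed

\section{Proof of Theorem \ref{counter}}\label{secex}

All three examples are built on a degenerate saddle of a vector field. Orbits spend an arbitrarily long time near the saddle, while the integral of the discount along them stays bounded. The solution therefore keeps a memory of its initial values.

\subsection{The example on $\T^2$}

On $\T^2=(\R/2\pi\mathbb Z)^2$, let
\[\rho(x):=2-\cos x_1-\cos x_2\in[0,4],\qquad b(x):=(-\sin x_1,\sin x_2),\qquad g:=\rho^3,\]
and define
\[G(x,p):=\tfrac12|p|^2+\rho\,b\cdot p,\qquad\Lambda:=-3\,b\cdot D\rho-\rho^2=3(\sin^2x_1-\sin^2x_2)-\rho^2.\]
The function $\Lambda$ changes sign, since $\Lambda(\frac\pi2,0)=2$ and $\Lambda(0,\frac\pi2)=-4$. From the definition of $\Lambda$ and the bound $|D\rho|^2\leq2\rho$, we have
\begin{equation}\label{ident}
\rho\,b\cdot Dg+\Lambda g=-\rho^5,\qquad\tfrac12|Dg|^2\leq9\rho^5,\qquad\tfrac12g^2\leq2\rho^5.
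\end{equation}
Throughout this section $\eps:=1/11$. For part (1) we take $(H,\lambda)=(G,\Lambda)$.

\medskip
\noindent\textbf{Step 1. The critical value and the critical measure.} We have $F[0]=0$, and $F[\psi](0)=\frac12|D\psi(0)|^2\geq0$ for all smooth $\psi$. So $c_0=0$. By \eqref{ident},
\[F[\eps g]\leq\eps(9\eps-1)\rho^5,\]
which is negative away from the origin. Hence the Dirac mass at the origin is the only critical measure. Moreover, at $c=0$,
\begin{equation}\label{order}
\up\leq0,\qquad\um\geq\eps g.
\end{equation}

\medskip
\noindent\textbf{Step 2. Orbits passing the saddle.} The Lagrangian $\frac12|\dot x-\rho b|^2$ vanishes along the orbits of $\rho b$. Let $\gamma:[0,t]\to\T^2\setminus\{0\}$ be such an orbit. By \eqref{dpp} and the identity in \eqref{ident},
\begin{equation}\label{mult}
T^-_t\varphi(\gamma(t))\leq m_\gamma\,\varphi(\gamma(0)),\qquad
m_\gamma:=e^{-\int_0^t\Lambda(\gamma)}=\frac{g(\gamma(t))}{g(\gamma(0))}\exp\int_0^t\rho^2(\gamma)\,ds.
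\end{equation}
The time change $d\tau=\rho\,ds$ turns $\gamma$ into an orbit of $b$, and $\int\rho^2\,ds=\int\rho\,d\tau$. The function $\xi(\tau):=2\arctan e^{-\tau}$ satisfies
\[\dot\xi=-\sin\xi,\qquad\xi(0)=\frac\pi2,\qquad\int_0^\infty(1-\cos\xi)\,d\tau=\log2.\]
For $R\geq0$, consider the orbit $\tau\mapsto(\xi(\tau),\xi(R-\tau))$ of $b$, with $\tau\in[0,R]$. The function $g$ has the same value at its two ends, and $\int\rho\,d\tau\leq2\log2$. Its duration in the time $s$ is $\int_0^Rd\tau/\rho\geq R/4$, which is continuous in $R$ and vanishes at $R=0$. Thus for every $t>0$ there is an orbit $\gamma_t:[0,t]\to\T^2$ of $\rho b$ such that
\begin{equation}\label{orbits}
m_{\gamma_t}\leq4,\qquad\gamma_t(t)\to x_*:=(0,\tfrac\pi2)\quad\text{as }t\to+\infty.
\end{equation}
Note that $g(x_*)=1$.

\medskip
\noindent\textbf{Step 3. (M) holds.} By \eqref{mult}, every subsolution $w$ satisfies $w(\gamma(t))\leq m_\gamma w(\gamma(0))$. For the orbit $(\xi(\tau),0)$, $\tau\in[0,R]$, the final point tends to the origin and $m_\gamma\to0$ as $R\to\infty$. This gives $w(0)\leq0$. For the orbit $(0,\xi(R-\tau))$, the initial point tends to the origin and $m_\gamma\to+\infty$. This gives $w(0)\geq0$. Hence $f(0)=0$, which is (M).

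\medskip
\noindent\textbf{Step 4. (A) fails.} Let $\varphi\equiv1/50$. By \eqref{order}, $\varphi>\up$. By \eqref{order}--\eqref{orbits},
\[T^-_t\varphi(\gamma_t(t))\leq\frac4{50}<\frac1{11}\leq\um(x_*)\qquad\text{for all }t>0.\]
So $T^-_t\varphi$ does not converge uniformly to $\um$. This proves (1).

\subsection{Solutions without a limit}

On $\T^3=\T^2\times\Sone$, with coordinates $(x,y)$ and momenta $(p,q)$, let
\[H:=G(x,p)+q+\tfrac12q^2,\qquad\lambda:=\Lambda(x).\]
Again $F[0]=0$. For smooth $\psi$, we have $F[\psi](0,y)\geq0$ at a critical point $y$ of $\psi(0,\cdot)$. So $c_0=0$, and $\up\leq0$ at this level.

Let $\chi(y):=\sin^2(y/2)$, so that $\chi^2\leq\chi$ and $(\chi')^2\leq\chi$. The function $z:=\eps g(x)\chi(y-t)$ satisfies $\partial_tz+\partial_yz=0$. By \eqref{ident},
\[\partial_tz+F[z]=\tfrac12\eps^2\chi^2|Dg|^2+\tfrac12\eps^2(\chi')^2g^2-\eps\chi\rho^5\leq\eps(11\eps-1)\chi\rho^5=0.\]
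Define
\[\mathcal O:=\Big\{\varphi\in C(\T^3):\ \varphi>\eps g\chi\ \text{ on }\T^3,\quad\varphi(\cdot,0)<\tfrac1{50}\ \text{ on }\T^2\Big\}.\]
This set is open and contains $\eps g\chi+1/100$. Its elements are positive, so they lie strictly above $\up$.

Let $\varphi\in\mathcal O$. Comparison with $z$ gives
\[T^-_t\varphi(x_*,t+\pi)\geq\tfrac1{11}.\]
The Lagrangian vanishes along $s\mapsto(\gamma_t(s),s)$, so \eqref{dpp} and \eqref{orbits} give
\[T^-_t\varphi(\gamma_t(t),t)\leq\tfrac4{50}.\]
Take $t=(2n-1)\pi$ in the first inequality and $t=2n\pi$ in the second. A uniform limit $u$ of $T^-_t\varphi$ would satisfy $\frac1{11}\leq u(x_*,0)\leq\frac4{50}$, which is impossible. This proves (2).

\subsection{Both parameters are needed}

On $\T^3$, let
\[H:=G(x,p)+\tfrac12(q+\cos y)^2+\Lambda(x)\sin y+\tfrac12\sin^2y,\qquad\lambda:=\Lambda(x)+\sin y.\]
Fix $a\in[-1,1]$. Put $\zeta(y):=\sin y+a$, and choose $y_a$ with $\zeta(y_a)=0$. Then $\lambda+a=\Lambda+\zeta$ changes sign on $\{y=y_a\}$. In the unknown $w:=u+\sin y$, the equation for $(H,\lambda+a)$ becomes
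\begin{equation}\label{shifted}
\partial_tw+G(x,D_xw)+\tfrac12(\partial_yw)^2-\tfrac12\zeta^2+(\Lambda+\zeta)w=c-\tfrac12a^2.
\end{equation}
The stationary part of the left side is nonpositive for $w=0$. For every smooth $w$, it is nonnegative at $(0,y_a)$. Hence $c_0=a^2/2$.

At this level $\eps g(x)$ is also a stationary subsolution of \eqref{shifted}. Indeed, $\zeta\eps g-\frac12\zeta^2\leq\frac12\eps^2g^2$, so by \eqref{ident} the left side is at most $\eps(11\eps-1)\rho^5=0$. Along $s\mapsto(\gamma_t(s),y_a)$, the Lagrangian of \eqref{shifted} vanishes and the discount equals $\Lambda$. Thus the solution with $w(\cdot,0)\equiv1/50$ is at most $4/50$ at the point $(\gamma_t(t),y_a)$ at time $t$. It starts strictly above the subsolution $0$, whereas the maximal solution is at least $1/11$ at $(x_*,y_a)$. So (A) fails. This proves (3) and completes the proof of Theorem \ref{counter}.\qed

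\begin{example}\label{onlyV}
On $\Sone$, let $H=\frac12p^2+\cos x$. Let $\lambda$ be smooth and sign-changing, with $|\lambda|\leq1$ and $\lambda=0$ on $[-\frac\pi2,\frac\pi2]$. Suppose $\|V\|_\infty<\frac14$. Then $m:=\max(\cos x+V)>\frac34$ is attained at a zero of $\lambda$, so $c_0(0,V)\geq m$. The constants $\pm\frac12$ are subsolutions at the level $m$. Hence $c_0(0,V)=m$ and $f\geq1$ everywhere. By Theorem \ref{circle}(1), (A) fails for $(H+V,\lambda)$ for every such $V$.
\end{example}

\appendix
\section{Auxiliary results}

\subsection{Proof of Proposition \ref{basic}}\label{appA}

(1) This follows from $T^-_t\varphi\geq\um$ and Lemma \ref{upper}.

(2) Increasing $\varphi$ slightly, we may assume that it is Lipschitz. We first show $\min_MT^-_t\varphi\to-\infty$, following \cite[Lemma 5.2]{NW}. Otherwise $T^-_{t_n}\varphi\geq-K$ for a constant $K$ and a sequence $t_n\to+\infty$. Proposition \ref{sg}(3) gives $\varphi\geq T^+_{t_n}(-K)$. By Lemma \ref{upper} for the reflected equation, $\liminf_nT^+_{t_n}(-K)\geq\up$. Thus $\varphi\geq\up$, contrary to the hypothesis.

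Next, by \eqref{growth}, $u(x,t):=T^-_t\varphi(x)$ satisfies $\partial_tu+\kappa|Du|\leq C(1+|u|)$ a.e., with $C$ independent of $t$. So $W:=\Psi(u)-Ct$ satisfies $\partial_tW+\kappa|DW|\leq0$ a.e. By mollification, $W$ is non-increasing along every curve of speed at most $\kappa$. With $\tau:=\operatorname{diam}(M)/\kappa$, we obtain
\[\max_M\Psi(u(\cdot,t+\tau))\leq\min_M\Psi(u(\cdot,t))+C\tau\to-\infty.\]

(3) Let $u\in\cP$ be a solution, and let $w_0$ be a subsolution at the level $c_0$. For $\eta\in(0,1)$, the function $w:=(1-\eta)\um+\eta w_0$ satisfies $F[w]\leq c-\eta(c-c_0)$ a.e. Hence \eqref{tilt} holds for small $a>0$, and $w\leq u$ by Lemma \ref{key}. Letting $\eta\to0$ gives $u=\um$, and Corollary \ref{reduce} applies.\qed

\subsection{Semiconcavity}

\begin{lemma}\label{semiconcave}
If $H$ is Tonelli and $\lambda\in C^2(M)$, then every solution $u$ of \eqref{E} is locally semiconcave with a linear modulus.
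\end{lemma}

\begin{proof}
The Lagrangian $L$ is $C^2$ and superlinear. Along a calibrated curve we have $L(\gamma,\dot\gamma)\leq\|Du\|_\infty|\dot\gamma|+C$ a.e. So the speeds of all calibrated curves have a common bound.

Work in a chart, with $x$ in a relatively compact ball. Fix $t>0$ so small that all calibrated curves $\gamma:[0,t]\to M$ ending in this ball stay in a compact part of the chart. Choose one with $\gamma(t)=x$, and put $\gamma_h(s):=\gamma(s)+(s/t)h$ for small $h$. Let $A(h)$ be the right side of \eqref{dpp} for $\varphi=u$ and the curve $\gamma_h$. Then $u(x+h)\leq A(h)$ and $u(x)=A(0)$.

The initial point of $\gamma_h$ does not depend on $h$, and $L$ and $\lambda$ are $C^2$. So $A$ is $C^2$ near $0$, with bounds independent of $x$. Therefore
\[u(x+h)+u(x-h)-2u(x)\leq C'|h|^2\]
for small $h$, with $C'$ independent of $x$.
\end{proof}

\end{document}
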